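\documentclass[10pt, a4paper, twoside]{amsart}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{thm}{\bf Theorem}[section]
\newtheorem{prop}[thm]{\bf Proposition}
\newtheorem{lem}[thm]{\bf Lemma}
\newtheorem{cor}[thm]{\bf Corollary}

\theoremstyle{definition}
\newtheorem{rem}[thm]{\it Remark}
\newtheorem*{not*}{\bf Notation}

\def\P{\mathbb{P}}
\def\C{\mathbb{C}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}

\DeclareMathOperator{\tors}{tors}
\DeclareMathOperator{\alg}{alg}

\subjclass[2010]{14C25, 14C30, 14K30}
\keywords{Regular homomorphisms, Abel-Jacobi map, coniveau, vanishing cycles}
\title[The Abel-Jacobi map of a product with an elliptic curve]
{A remark on the Abel-Jacobi map of a product with an elliptic curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suzuki showed that certain non-algebraic integral Hodge classes of degree $4$ on a variety $X$ with small $CH_{0}$
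prevent the Abel-Jacobi map in codimension $3$ from being universal on the product of $X$ with some elliptic curve.
We give a short topological proof, by integrating along a vanishing cycle.
It applies in every codimension and needs no assumption on $CH_{0}$.
\end{abstract}

\maketitle

\section{Introduction}
Let $Y$ be a smooth complex projective variety, and let $A^{q}(Y)\subset CH^{q}(Y)$ be the group of algebraically trivial cycle classes of codimension $q$.
One calls a homomorphism $\phi$ from $A^{q}(Y)$ to an Abelian variety {\it regular} if
\[
s\mapsto \phi(\Gamma_{*}(s-s_{0}))
\]
is a morphism on $S$ whenever $(S,s_{0})$ is a pointed smooth connected projective variety and $\Gamma\in CH^{q}(S\times Y)$.
The basic example is the Abel-Jacobi map $\psi^{q}\colon A^{q}(Y)\rightarrow J^{q}_{a}(Y)$ onto its image in the intermediate Jacobian $J^{q}(Y)$.
Murre \cite[Section 7]{M} asked whether $\psi^{q}$ is {\it universal}, meaning that all regular homomorphisms factor through it.

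An obstruction was found by Walker \cite{W}.
He lifted $\psi^{q}$ to a regular homomorphism onto the Jacobian of $N^{q-1}H^{2q-1}(Y,\Z)$,
so universality fails as soon as this lattice is not primitive modulo torsion.
Suzuki \cite[Theorem 1.3]{S1} proved that this happens for $q=3$ and $Y=X\times E$, with $E$ a suitable elliptic curve,
provided that $CH_{0}(X)$ is supported on a surface and the algebraic classes are not primitive among the Hodge classes of degree $4$ on $X$, modulo torsion.
Ottem and Suzuki \cite{OS} then found such an $X$, and so answered Murre's question negatively.

Suzuki's argument passes through torsion cycles.
Schoen's injectivity theorem for exterior products \cite{Sch} provides a non-zero torsion cycle killed by $\psi^{3}$.
To see that Walker's lift does not kill it, Suzuki proves a Roitman-type theorem,
using the Bloch map, $\mathcal{K}$-cohomology, the Bloch-Ogus spectral sequence and a decomposition of the diagonal.
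Walker's theorem, first obtained from Lawson homology, has since been reproved in \cite{S2} and \cite{ACMV},
but we know of no other proof of Suzuki's theorem.

We work with cohomology classes directly, and none of these tools is needed.
Our main theorem contains Suzuki's as the case $p=2$:

\begin{thm}\label{t}
Let $X$ be a smooth projective variety and $p$ an integer for which
\[
H^{2p}_{\alg}(X,\Z)/\tors \subset Hdg^{2p}(X,\Z)/\tors
\]
is not primitive.
Then, for every elliptic curve $E$ outside a countable set of isomorphism classes,
\begin{enumerate}
\item[(i)] $N^{p}H^{2p+1}(X\times E,\Z)/\tors$ is not primitive in $H^{2p+1}(X\times E,\Z)/\tors$;
\item[(ii)] $\psi^{p+1}\colon A^{p+1}(X\times E)\rightarrow J^{p+1}_{a}(X\times E)$ is not universal.
\end{enumerate}
\end{thm}

Since nothing is assumed about $CH_{0}(X)$, the generalized Bloch conjecture can be removed from \cite[Corollary 1.4]{S1}:

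\begin{cor}\label{c}
Let $X$ be the $3$-fold of Colliot-Th\'el\`ene and Voisin \cite[Subsection 5.7]{CTV},
or one of Koll\'ar's hypersurfaces in $\P^{4}$ \cite[p.~134]{BCC}.
Then the conclusions of Theorem \ref{t} hold for $X$ with $p=2$.
\end{cor}

The idea is the following.
Let $\alpha$ be a non-algebraic class on $X$ with an algebraic multiple, and let $e\in H^{1}(E,\Z)$.
A multiple of $\alpha\times e$ is supported in codimension $p$.
Suppose that $\alpha\times e$ itself is, and let $E$ approach a nodal curve.
Over a vanishing cycle $\gamma\subset E$, the support is squeezed into a small neighborhood of a subset $W\subset X$ of codimension $p$.
Integration along $\gamma$ then shows that $\langle e,\gamma\rangle\alpha$ is supported on $W$, which is absurd if $\langle e,\gamma\rangle=1$.

Degenerating an elliptic factor is a well-known method; see Schoen \cite{Sch}, Gabber \cite{Ga}, Benoist and Ottem \cite{BeO}, and, for the role of vanishing cycles, Shen \cite{Sh}.
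The results closest to our key step, Proposition \ref{p}, concern \'etale cohomology with finite coefficients.
They are Colliot-Th\'el\`ene's \cite[Th\'eor\`eme 1.1]{CT} for coniveau $1$,
and its extension to higher coniveau by Kok \cite[closing remarks]{K}, which uses refined unramified cohomology.
Proposition \ref{p} is an integral version of these, with a direct proof.
Besides standard facts on Hilbert schemes and triangulations, it uses only the generic topological triviality of algebraic morphisms.
The contribution of this note is that proof, and the observation that it replaces both Schoen's theorem and the Roitman-type theorem.

Section $2$ constructs Walker's lift by means of chains, so that the paper does not depend on \cite{W}.
A reader who grants Walker's theorem, as \cite{S1} does, can skip it.
Section $3$ contains the degeneration argument and the proofs of Theorem \ref{t} and Corollary \ref{c}.

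\begin{not*}
Varieties are defined over $\C$, and Tate twists are omitted.
A class lies in $N^{p}H^{i}(X,\Z)$ if it vanishes on $X-W$ for some Zariski closed subset $W$ of codimension $\geq p$.
For $X$ smooth projective of dimension $d$, duality identifies the classes vanishing on $X-W$ with the image of $H_{2d-i}(W,\Z)$.
In particular $N^{p}H^{2p}(X,\Z)$ is the group $H^{2p}_{\alg}(X,\Z)$ of algebraic classes.
For a subgroup $G$ of a cohomology group, $G/\tors$ denotes its image in the torsion-free quotient.
A sublattice is {\it primitive} if the quotient by it is torsion-free.
\end{not*}

\section{Regular homomorphisms and chains on subvarieties}

Let $Y$ be a smooth projective variety, let $1\leq q\leq \dim Y$, and put $m=\dim Y-q$.
We set
\[
N=N^{q-1}H^{2q-1}(Y,\Z)/\tors\ \subset\ \Lambda=H^{2q-1}(Y,\Z)/\tors\ \subset\ V=H^{2q-1}(Y,\R).
\]
Poincar\'e duality and integration identify $V$ with $H_{2m+1}(Y,\R)$ and with the complex vector space $(F^{m+1}H^{2m+1}(Y,\C))^{\vee}$.
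All chains below are compact semialgebraic chains with integer coefficients, taken up to subdivision.

We recall Griffiths' definition \cite[Section 12.1]{V}.
If the boundary of a $(2m+1)$-chain $c$ is an algebraic $m$-cycle $z$,
then integrating closed forms in $F^{m+1}$ over $c$ gives an element $\int_{c}\in V$.
Its class in $J^{q}(Y)=V/\Lambda$ is the Abel-Jacobi invariant of $z$.
Walker's lift is obtained by restricting the choice of $c$.

\begin{lem}[Walker]\label{l}
There is a homomorphism $\widetilde{\psi}^{q}\colon A^{q}(Y)\rightarrow V/N$ lifting $\psi^{q}$, with the following properties.
\begin{enumerate}
\item[(i)] Let $C$ be a smooth connected projective curve and $\Gamma\in CH^{q}(C\times Y)$.
Then $\Gamma_{*}\colon H_{1}(C,\R)\rightarrow V$ maps $H_{1}(C,\Z)$ into $N$, and the induced map
\[
A^{1}(C)=J^{1}(C)=H_{1}(C,\R)/H_{1}(C,\Z)\rightarrow V/N
\]
sends a divisor class $D$ to $\widetilde{\psi}^{q}(\Gamma_{*}D)$.
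\item[(ii)] The image of $\widetilde{\psi}^{q}$ is an Abelian variety, and $\widetilde{\psi}^{q}$ is a regular homomorphism onto it.
\end{enumerate}
\end{lem}
\begin{proof}
Call a $(2m+1)$-chain {\it thin} if it lies on a closed algebraic subset of $Y$ of dimension $\leq m+1$.
By duality, the class of a closed thin chain belongs to $N$.
So for an $m$-cycle $z$ which bounds a thin chain $c$, the element
\[
\widetilde{\psi}^{q}(z)=\textstyle\int_{c}\ \in V/N
\]
does not depend on $c$. It is additive in $z$ and lifts the Abel-Jacobi invariant.

Let $\Gamma\subset C\times Y$ be a subvariety of dimension $m+1$ dominating $C$,
and let $f\colon\widetilde{\Gamma}\rightarrow C$ and $g\colon\widetilde{\Gamma}\rightarrow Y$ be the projections from a resolution.
A $1$-chain $\sigma$ on $C$ sweeps out the thin chain $\Gamma(\sigma)=g_{*}f^{-1}(\sigma)$, and
\begin{equation}\label{e}
\partial\,\Gamma(\sigma)=\Gamma_{*}(\partial\sigma),\qquad
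\int_{\Gamma(\sigma)}\omega=\int_{\sigma}f_{*}g^{*}\omega
\end{equation}
for every closed $(2m+1)$-form $\omega$ in $F^{m+1}$.
The first equality is checked at a general point of each fiber component, where $f$ has the local form $w\mapsto w^{k}$.
The second is Fubini's theorem.
Here $f_{*}g^{*}\omega$ is a closed current of type $(1,0)$, hence is the holomorphic $1$-form representing $\Gamma^{*}[\omega]$.
Thus $\int_{\Gamma(\sigma)}=\Gamma_{*}\int_{\sigma}$ in $V$.

The cycles $\Gamma_{*}(\partial\sigma)$ generate the group of algebraically trivial cycles,
and those with $C=\P^{1}$ generate the group of rationally trivial cycles \cite[Example 10.3.2, Proposition 1.6]{F}.
By (\ref{e}), $\widetilde{\psi}^{q}$ is defined on the first group.
It vanishes on the second, because $\P^{1}$ has no non-zero holomorphic $1$-form.
So it is defined on $A^{q}(Y)$.
Property (i) follows from (\ref{e}), since the components of a correspondence which do not dominate $C$ act trivially on $A^{1}(C)$ and on $H_{1}(C,\Z)$.

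We turn to (ii).
By (i), the image of $\widetilde{\psi}^{q}$ is generated by images of Jacobians under holomorphic homomorphisms to the complex Lie group $V/N$.
For dimension reasons finitely many of them suffice, so the image is an Abelian variety.
Now let $(S,s_{0})$ and $\Gamma\in CH^{q}(S\times Y)$ be as in the definition of regularity, with $\dim S>0$.
By the theorems of Bertini and Lefschetz, any $s\in S$ lies with $s_{0}$ on a smooth connected curve $C\subset S$ such that $H_{1}(C,\Z)\rightarrow H_{1}(S,\Z)$ is onto.
Apply (i) to $\Gamma|_{C\times Y}$.
It shows that the $\C$-linear map $\Gamma_{*}\colon H^{0}(S,\Omega^{1}_{S})^{\vee}\rightarrow V$ sends $H_{1}(S,\Z)$ into $N$, and that
\[
\widetilde{\psi}^{q}(\Gamma_{*}(s-s_{0}))=\Gamma_{*}\textstyle\int_{s_{0}}^{s}\ \in V/N.
\]
This is holomorphic in $s$, hence algebraic.
\end{proof}

\begin{rem}
This construction is a chain-level form of the one in \cite{S2}, which uses extensions of mixed Hodge structures and Bloch-Ogus theory.
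\end{rem}

\section{Non-algebraic Hodge classes and vanishing cycles}

For $t\in T=\C-\{0,1\}$, let $E_{t}$ be the elliptic curve $y^{2}=x(x-1)(x-t)$.
Every elliptic curve is isomorphic to some $E_{t}$.
We use Verdier's theorem \cite[Corollaire 5.1]{Ve}:
a morphism from a complex algebraic variety to an irreducible one is a locally trivial topological fibration over a dense Zariski open subset of the target.

\begin{prop}\label{p}
Let $X$ be a smooth projective variety, and let $\alpha\in H^{i}(X,\Z)$ be a class with
\[
\alpha\notin N^{p}H^{i}(X,\Z)+H^{i}(X,\Z)_{\tors}.
\]
Then for all but countably many $t\in T$, there is $e\in H^{1}(E_{t},\Z)$ with
\[
\alpha\times e\notin N^{p}H^{i+1}(X\times E_{t},\Z)+H^{i+1}(X\times E_{t},\Z)_{\tors}.
\]
\end{prop}
\begin{proof}
Let $\pi_{t}\colon X\times E_{t}\rightarrow X\times\P^{1}$ be the double cover given by $x$.
For a closed subscheme $Z\subset X\times\P^{1}$ of codimension $\geq p$, put $U_{t,Z}=(X\times E_{t})-\pi_{t}^{-1}(Z)$.
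Call the pair $(t,Z)$ {\it bad} if for every $e\in H^{1}(E_{t},\Z)$
there is a torsion class $\tau$ on $X\times E_{t}$ such that $\alpha\times e+\tau$ vanishes on $U_{t,Z}$.
If the conclusion fails for $t$, then some pair $(t,Z)$ is bad:
choose supports for the two classes $\alpha\times e+\tau$ given by a basis of $H^{1}(E_{t},\Z)$, and let $Z$ be the image of their union.
Assume that this happens for uncountably many $t$.

\smallskip
{\it Step 1: we let $t$ tend to $0$.}
There are only countably many Hilbert polynomials.
Hence there is a projective Hilbert scheme $\mathcal{H}$, parametrizing subschemes of $X\times\P^{1}$ of codimension $\geq p$,
such that the set $B\subset T\times\mathcal{H}$ of bad pairs has infinite image in $T$.

By Verdier's theorem and Noetherian induction, $T\times\mathcal{H}$ is a finite union of smooth connected locally closed subvarieties
over each of which the $U_{t,Z}$ form a locally trivial fibration.
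On each of them, the restriction maps
\[
H^{i+1}(X\times E_{t},\Z)\rightarrow H^{i+1}(U_{t,Z},\Z)
\]
form a morphism of local systems.
Both $\alpha\times H^{1}(E_{t},\Z)$ and the torsion subgroup are local subsystems of the source.
So each of these subvarieties is contained in $B$ or disjoint from it, and $B$ is constructible.
Its image in $T$ is then constructible and infinite, hence cofinite.
We can therefore choose bad pairs $(t_{k},Z_{k})\in B$ with $t_{k}\rightarrow 0$.
As $\mathcal{H}$ is compact, we may assume that $Z_{k}$ converges to some $Z_{\infty}\in\mathcal{H}$.

\smallskip
{\it Step 2: we find a circle over which the supports avoid most of $X$.}
Let $Z'$ be the union of the irreducible components of $Z_{\infty}$ which dominate $\P^{1}$, and let $W\subset X$ be its fiber over $0$.
Then $W$ has codimension $\geq p$ in $X$.
A triangulation of the pair $(X,W)$ provides a compact deformation retract $K$ of $X-W$.

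The compact set $K\times\{0\}$ does not meet $Z'$, and the other components of $Z_{\infty}$ lie over finitely many points of $\P^{1}$.
So we can fix a small $r$, with $0<r<1$, such that
\[
K\times\{|x|=r\}
\]
does not meet $Z_{\infty}$.
Avoiding a compact set is an open condition on $\mathcal{H}$.
Hence for large $k$ the bad pair $(t,Z)=(t_{k},Z_{k})$ satisfies
\[
|t|<r\quad\text{and}\quad Z\cap(K\times\{|x|=r\})=\emptyset.
\]

\smallskip
{\it Step 3: we integrate along the vanishing cycle.}
The circle $|x|=r$ separates the branch points $0,t$ from the branch points $1,\infty$.
Its preimage in $E_{t}$ thus consists of two circles, which cut $E_{t}$ into two annuli.
Let $\gamma$ be one of these circles, with an orientation.
It does not disconnect $E_{t}$, so there is $e\in H^{1}(E_{t},\Z)$ with $\langle e,\gamma\rangle=1$.

By Step 2 we have $K\times\gamma\subset U_{t,Z}$.
As $(t,Z)$ is bad, there is a torsion class $\tau$ such that $\alpha\times e+\tau$ vanishes on $K\times\gamma$.
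The slant product with $\gamma$, that is, integration along $\gamma$, commutes with restriction from $X$ to $K$.
Therefore the class
\[
(\alpha\times e+\tau)/\gamma=\alpha+\tau/\gamma\in H^{i}(X,\Z)
\]
vanishes on $K$, and hence on $X-W$.
Since $\tau/\gamma$ is torsion, this contradicts the assumption on $\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t}]
By assumption there are a class $\alpha\in H^{2p}(X,\Z)$, an integer $n>0$ and a codimension $p$ cycle $z$ on $X$ such that $n\alpha=[z]$,
while $\alpha$ is not algebraic modulo torsion.
Take $E=E_{t}$ and $e$ as in Proposition \ref{p} with $i=2p$; this excludes only countably many curves.
In the notation of Section $2$, with $Y=X\times E$ and $q=p+1$, we have
\[
\alpha\times e\in\Lambda,\qquad \alpha\times e\notin N.
\]
On the other hand, $n(\alpha\times e)=[z]\times e$ is supported on $|z|\times E$, so it lies in $N$.
This proves (i).

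For (ii), identify $H^{1}(E,\R)$ with $H_{1}(E,\R)$, and let $D\in A^{1}(E)$ be the $n$-torsion point $e/n$.
The correspondence $z\times\Delta_{E}$ from $E$ to $X\times E$ sends $D$ to $\beta=z\times D$, and $e$ to $[z]\times e$.
By Lemma \ref{l} (i),
\[
\widetilde{\psi}^{p+1}(\beta)=\tfrac{1}{n}\,[z]\times e=\alpha\times e\ \in V/N.
\]
This element is non-zero, but its image $\psi^{p+1}(\beta)$ in $V/\Lambda$ is zero.
So the regular homomorphism $\widetilde{\psi}^{p+1}$ does not factor through $\psi^{p+1}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c}]
On a $3$-fold, every Hodge class of degree $4$ has an algebraic multiple, by the hard Lefschetz theorem and the Lefschetz $(1,1)$-theorem.
It is thus enough to find one which is not algebraic modulo torsion.
The $3$-fold of Colliot-Th\'el\`ene and Voisin has a divisor $F$ of even degree on all curves,
and an integral Hodge class $\alpha$ with $\alpha\cdot F=5$ \cite[Proposition 5.7]{CTV}.
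On Koll\'ar's hypersurfaces the degrees of all curves are divisible by a fixed prime, whereas the generator of $H^{4}(X,\Z)=\Z$ has degree $1$.
\end{proof}

\begin{rem}
The torsion cycle $\beta$ is of the kind used in \cite[Proposition 3.1]{S1}, which was inspired by Soul\'e and Voisin \cite{SV}.
Here its non-vanishing comes out of the proof, so that proposition is recovered without Schoen's theorem.
The case $p=\dim X-1$ of Theorem \ref{t} gives the statement for $1$-cycles \cite[Theorem 3.3]{S1}, again with no condition on $CH_{0}(X)$.
We neither use nor reprove the separate result \cite[Theorem 1.1]{S1} on the universality of Walker's lift.
\end{rem}

\end{document}
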